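\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}

\newcommand{\setR}{\ensuremath{\mathbb{R}}}
\newcommand{\setC}{\ensuremath{\mathbb{C}}}
\newcommand{\dD}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A Short Construction of Star Products\\
for Integrable Poisson Structures on $\setR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Nowak's theorem that every integrable Poisson
structure on $\setR^3$ has a star product. The potential is kept central at
each order, and this forces the next obstruction to vanish. The argument
extends to brackets defined by a closed one-form on any three dimensional
manifold.
\end{abstract}

\vspace{1cm}

Deformation quantization \cite{BFFLS} asks for an associative deformation of
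the function algebra of a Poisson manifold in the direction of its bracket.
Among the first nonregular structures to be quantized were the linear ones
\cite{Gutt} and, by Nowak \cite{Nowak}, the integrable ones on $\setR^3$.
Kontsevich \cite{Kontsevich} then settled the general case through his
formality theorem. For certain polynomial integrable structures there is also
a construction by generators and relations \cite{EG}. Nowak's proof is
elementary, but it has to control the form of the operators at every order. It
introduces a class of ordered polynomial operators, goes into the proof of the
Hochschild--Kostant--Rosenberg theorem to solve the Hochschild equation within
that class, and then isolates and computes the relevant terms of the
obstruction. The proof in this letter needs no special class of operators and
no computation of the obstruction. Its only external input is the statement of
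the Hochschild--Kostant--Rosenberg theorem.

A Poisson structure on $\setR^3$ is called {\em integrable} if its Poisson
vector $\vec P=(P^{23},P^{31},P^{12})$ is the gradient of a smooth function
$\varphi$, the {\em potential}. The bracket is then
\begin{equation}\label{bracket}
  \{f,g\}=\det(\nabla\varphi,\nabla f,\nabla g).
\end{equation}
A {\em cochain} will mean a multidifferential operator on complex valued
functions which vanishes whenever one of its arguments is constant. A
{\em star product} for a Poisson bracket is an associative
$\setC[[\hbar]]$-bilinear product
\[
  f\ast g=fg+\sum_{k\geq1}\hbar^kM_k(f,g),\qquad
  M_1(f,g)=\tfrac{\iu}{2}\{f,g\},
\]
in which the $M_k$ are 2-cochains. It is of {\em Weyl type} if
$M_k(f,g)=(-1)^kM_k(g,f)$ for all $k$.

We prove Nowak's theorem with one additional conclusion, which is what makes
the induction work.

\begin{theorem}\label{main}
For every $\varphi\in C^\infty(\setR^3)$ the bracket (\ref{bracket}) has a
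star product. It can be chosen of Weyl type and such that
$\varphi\ast f=f\ast\varphi$ for all $f$.
\end{theorem}

{\bf Proof:}
The Hochschild coboundaries of a 2-cochain $M$ and a 3-cochain $R$ are
\begin{align*}
  \delta M(f,g,h)&=fM(g,h)-M(fg,h)+M(f,gh)-M(f,g)h,\\
  \delta R(f,g,h,u)&=fR(g,h,u)-R(fg,h,u)+R(f,gh,u)\\
                   &\qquad -R(f,g,hu)+R(f,g,h)u.
\end{align*}
We use the smooth Hochschild--Kostant--Rosenberg theorem in the following form
\cite{Vey,CGD,GR}: {\em on a smooth manifold, every 3-cochain $R$ with
$\delta R=0$ can be written as}
\begin{equation}\label{HKR}
  R(f,g,h)=\delta M(f,g,h)+T(\dD f,\dD g,\dD h)
\end{equation}
{\em with a 2-cochain $M$ and a trivector field $T$.} On $\setR^3$ the last
term is $a\det(\nabla f,\nabla g,\nabla h)$ for a function $a$.

We first add to $\varphi$ a linear function with indeterminate coefficients.
With summation over repeated indices, put
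\[
  A=C^\infty(\setR^3)[t_1,t_2,t_3],\qquad \Phi=\varphi+t_jx^j,\qquad
  p_j=\partial_j\Phi=t_j+\partial_j\varphi .
\]
From now on cochains have coefficients in $A$. They differentiate only with
respect to $x$ and act $\setC[t]$-multilinearly on $A$. Such a cochain is a
polynomial in $t$ whose coefficients are ordinary cochains, and $\delta$ acts
on each coefficient separately. So (\ref{HKR}) remains valid, with $a\in A$.

The gain is that $A$ is also the polynomial ring over $C^\infty(\setR^3)$ in
the variables $p_1,p_2,p_3$. In particular $p_1$ is not a zero divisor, and
for $X^1,X^2,X^3\in A$
\begin{equation}\label{division}
  p_jX^j=0\quad\Longrightarrow\quad
  X^j=p_mB^{mj}\ \mbox{ with }\ B^{mj}=-B^{jm}\in A .
\end{equation}
To see this we may assume that the $X^j$ are homogeneous of degree $n$ in $p$.
Differentiating $p_mX^m=0$ gives $p_m\,\partial X^m/\partial p_j=-X^j$, and
Euler's identity gives $p_m\,\partial X^j/\partial p_m=nX^j$. Hence we can
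take
\begin{equation}\label{defB}
  B^{mj}=\frac1{n+1}\left(\frac{\partial X^j}{\partial p_m}
                         -\frac{\partial X^m}{\partial p_j}\right).
\end{equation}

Starting from $M_1(f,g)=\frac{\iu}{2}\det(\nabla\Phi,\nabla f,\nabla g)$, we
construct 2-cochains $M_k$ such that for each $k\geq1$:
\begin{enumerate}
  \item[(a)] the product $fg+\sum_{l=1}^k\hbar^lM_l(f,g)$ is associative
             modulo $\hbar^{k+1}$;
  \item[(b)] $M_k(f,g)=(-1)^kM_k(g,f)$ for all $f,g\in A$;
  \item[(c)] $M_k(\Phi,g)=M_k(g,\Phi)$ for all $g\in A$.
\end{enumerate}
The resulting series is an associative product of Weyl type on $A[[\hbar]]$ in
which $\Phi$ is central, and setting $t=0$ gives the theorem.

The conditions hold for $k=1$, because $M_1$ is an antisymmetric biderivation
with $M_1(\Phi,\cdot)=0$. Let $k\geq2$, suppose that $M_1,\ldots,M_{k-1}$ have
been found, and let $\ast$ be the product truncated after $M_{k-1}$. Its
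associator is
\[
  \as(f,g,h):=(f\ast g)\ast h-f\ast(g\ast h)=\hbar^kR(f,g,h)+O(\hbar^{k+1}),
\]
where $R$ is the 3-cochain
\begin{equation}\label{defR}
  R(f,g,h)=\sum_{l=1}^{k-1}
  \Big(M_l(M_{k-l}(f,g),h)-M_l(f,M_{k-l}(g,h))\Big).
\end{equation}
Adding $\hbar^kM$ to the product changes $R$ into $R-\delta M$, so (a) asks
for a solution of $\delta M=R$.

We show that a solution exists. Every bilinear product, with commutator
$[f,g]=f\ast g-g\ast f$, satisfies the two identities
\begin{gather}
  f\ast\as(g,h,u)-\as(f\ast g,h,u)+\as(f,g\ast h,u)\nonumber\\
  \qquad\qquad -\as(f,g,h\ast u)+\as(f,g,h)\ast u=0,\label{pentagon}\\[1mm]
  \sum_{\sigma\in S_3}\sgn(\sigma)\as(f_{\sigma(1)},f_{\sigma(2)},f_{\sigma(3)})
  =[[f_1,f_2],f_3]+\mbox{cycl.},\label{jacobi}
\end{gather}
as one sees by expanding them. The coefficient of $\hbar^k$ in
(\ref{pentagon}) is $\delta R=0$, so $R=\delta M+a\det$ by (\ref{HKR}). Now put
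$(f_1,f_2,f_3)=(\Phi,x^2,x^3)$ in (\ref{jacobi}). The right side is zero,
because $\Phi$ commutes with every element of $A[[\hbar]]$ by (c). On the left
side the alternating sum of $\delta M$ is zero, because the pointwise product
is commutative. The coefficient of $\hbar^k$ therefore reads
\[
  0=6a\det(\nabla\Phi,\nabla x^2,\nabla x^3)=6ap_1 .
\]
Thus $a=0$ and $\delta M=R$.

Next we arrange (b). From (\ref{defR}) and the parity of the lower terms we
get $R(h,g,f)=-(-1)^kR(f,g,h)$. The cochain $M^{\rm op}(f,g)=M(g,f)$ satisfies
$\delta M^{\rm op}(f,g,h)=-\delta M(h,g,f)$. Hence we may replace $M$ by
$\frac12(M+(-1)^kM^{\rm op})$, which solves the same equation and has the
required parity. If $k$ is even, this $M$ is symmetric, so (c) holds as well
and we take $M_k=M$.

For odd $k$ it remains to arrange (c). Consider the product $\ast+\hbar^kM$.
By (c) at the lower orders, the commutator of $\Phi$ with $g$ in this product
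is exactly $\hbar^kX(g)$, where
\[
  X(g)=M(\Phi,g)-M(g,\Phi).
\]
The product is associative modulo $\hbar^{k+1}$, so the commutator with $\Phi$
obeys the Leibniz rule modulo $\hbar^{k+1}$. At order $\hbar^k$ this says
$X(fg)=X(f)g+fX(g)$. The differential operator $X$ is therefore a vector field
$X^j\partial_j$ with $X^j\in A$. Moreover $p_jX^j=X(\Phi)=0$ by the definition
of $X$. By (\ref{division}) there is an antisymmetric biderivation
$B(f,g)=B^{mj}\partial_mf\,\partial_jg$ with $B(\Phi,g)=X(g)$. Put
\[
  M_k=M-\tfrac12B .
\]
Then (a) holds because $\delta B=0$, (b) holds because $B$ is antisymmetric,
and (c) holds because $M_k(\Phi,g)-M_k(g,\Phi)=X(g)-B(\Phi,g)=0$. This
completes the induction and the proof.

\medskip

The parameters $t_j$ are there to make (\ref{division}) true. For a fixed
potential it can fail: the vector field $\partial_2$ annihilates
$\varphi=(x^1)^2$, but every field $B(\varphi,\cdot)$ vanishes on the plane
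$x^1=0$. It also matters that $\varphi$ is only required to be central.
Tangential star products, which satisfy $\varphi\ast f=\varphi f$, exist on
regular Poisson manifolds \cite{Masmoudi}, but there is none for
$\varphi=\frac12|x|^2$ on all of $\setR^3$ \cite{CGR}.

The proof used only two properties of $M_1$: it is an antisymmetric
biderivation, and it annihilates $\Phi$. Both survive multiplication by a
smooth function $\psi$. The same proof therefore quantizes
$\vec P=\psi\nabla\varphi$, a case for which the method of \cite{Nowak} is
reported there to fail at order four.

The argument also globalizes. The second theorem of \cite{Nowak} is the
special case of the next statement in which $\nu$ is dual to a volume form
that is parallel for a flat torsion free connection. Here no connection is
needed, and $\nu$ may have zeros.

\begin{theorem}
Let $N$ be a three dimensional manifold, $\nu$ a trivector field on $N$ and
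$\alpha$ a closed one-form. Then $\{f,g\}=\nu(\alpha,\dD f,\dD g)$ is a Poisson
bracket and has a star product of Weyl type.
\end{theorem}

{\bf Proof:}
By Whitney's embedding theorem there are real functions $y^1,\ldots,y^r$ whose
differentials span every cotangent space. Put $A=C^\infty(N)[t_1,\ldots,t_r]$
and $\alpha_t=\alpha+t_b\,\dD y^b$. Cover $N$ by open sets $U$ on which
$\alpha=\dD\varphi_U$ and on which three of the $y^b$ are coordinates. Let
$\Phi_U=\varphi_U+t_by^b$, so that $\dD\Phi_U=\alpha_t$ on $U$.

Fix $U$ and renumber so that the coordinates are $x^j=y^j$ for $j=1,2,3$. Then
\[
  p_j=\partial_j\Phi_U=t_j+\partial_j\varphi_U+\sum_{b>3}t_b\,\partial_jy^b ,
\]
so $C^\infty(U)[t]$ is the polynomial ring in $p_1,p_2,p_3$ over
$C^\infty(U)[t_4,\ldots,t_r]$. Hence $p_1$ is not a zero divisor and
(\ref{division}) holds on $U$. The change of variables is affine in $t$, so
the solution given by (\ref{defB}) has degree in $t$ at most that of $X$.

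We repeat the induction with cochains defined on all of $N$. We start from
$M_1(f,g)=\frac{\iu}{2}\nu(\alpha_t,\dD f,\dD g)$ and require (c) on each $U$
for the function $\Phi_U$. The decomposition (\ref{HKR}) is global, and the
previous argument shows that $T=0$ on each $U$. The adjustment of the parity
is unchanged, and it finishes the step for even $k$.

For odd $k$ we obtain on each $U$ the vector field
$g\mapsto M(\Phi_U,g)-M(g,\Phi_U)$. These fields agree on overlaps, because
the $\Phi_U$ differ there by locally constant functions. They define a vector
field $X$ on $N$ with $\alpha_t(X)=0$, whose degree in $t$ exceeds that of $M$
by at most one. By (\ref{division}) there is a bivector field $B_U$ on each
$U$ with $B_U(\alpha_t,\cdot)=X$. Take a locally finite partition of unity
$\chi_U$ subordinate to the cover and put $B=\sum_U\chi_UB_U$. Then
$B(\alpha_t,\cdot)=X$, and $B$ is polynomial in $t$ because the degrees of the
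$B_U$ are uniformly bounded. As before, $M_k=M-\frac12B$ satisfies (a), (b)
and (c).

Setting $t=0$ gives the product. The Jacobi identity of the bracket is the
coefficient of $\hbar^2$ in the Jacobi identity of the commutator. This
completes the proof.

\vspace{5mm}

\noindent{\bf Acknowledgement}

\noindent The order by order scheme is Gerstenhaber's \cite{Gerstenhaber}, and
the treatment of parity is the standard one, used also in \cite{Nowak}. The
description of the obstruction by a Jacobi identity is known; see
\cite{OMY,PV}. That a Casimir function deforms to a central element is proved
from formality in \cite{CFT}, and central deformations of the potential are a
main theme of \cite{EG}. Statement (\ref{division}) is the classical exactness
of the Koszul complex. For potentials with an isolated singularity, Pichereau
\cite{Pichereau} uses this exactness to compute Poisson cohomology. What this
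letter adds, to the best of our knowledge, is the use of centrality as the
induction hypothesis, together with the linear perturbation of the potential
that allows centrality to be maintained.

\end{document}
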